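\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}{\mathbf}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\D}{{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\aleq}{\lesssim}
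\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the asymptotic limit for many small rigid bodies\\ in a viscous incompressible fluid: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Feireisl, Roy and Zarnescu that a growing number of shrinking rigid bodies leaves no trace in the limit Navier--Stokes flow in a domain of $\R^d$, $d=2,3$. The bodies may collide and may be arbitrarily light. Test functions are corrected by an explicit formula at finitely many frozen configurations, and the corrections are interpolated linearly in the distance travelled by the bodies. The number of bodies of diameter $\ep$ may grow like a power of $1/\ep$, rather than like $|\log\ep|$.
\end{abstract}

\section{Introduction}\label{i}

A rigid body of vanishing size is expected to leave the surrounding viscous flow undisturbed. For one body and small data, this was proved by semigroup methods by Lacave and Takahashi \cite{LT} for $d=2$ and by He and Su \cite{HS} for $d=3$. He and Iftimie \cite{HI1}, \cite{HI2} treated large data when the density of the body tends to infinity. Feireisl, Roy and Zarnescu \cite{FRZ} then reached the same conclusion for about $|\log\ep|$ bodies of diameter at most $\ep$, with no lower bound on their densities and with collisions allowed.

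The difficulty is to approximate a solenoidal test function by functions that are rigid near every body, and to control their time derivative while the bodies gather and separate. In \cite{FRZ}, see also \cite{FRZ2}, this is done by composing $N$ restriction operators of geometrically increasing radii. Each of them involves the Bogovskii operator and its bounds in negative norms, and the composition is differentiated with respect to the positions of the bodies. Recently, Bravin, Feireisl, Roy and Zarnescu \cite{BFRZ} grouped the bodies into \emph{clusters}, the connected components of a neighbourhood of the configuration, and developed a cluster distance and a cluster projection to handle their evolution. For equal balls of radius $\ep$ and bounded density in a periodic slab with slip walls, they allow $N|\log\ep|^{4/5}\ep^{d/5}\to0$. They also treat growing densities and the limit trajectories, which we do not consider.

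Our aim is a short proof of the theorem of \cite{FRZ}. The point is that the correction of a test function \emph{need not depend continuously on the configuration}. There are two steps.
\begin{itemize}
\item For bodies at rest, we cut off an explicit potential of the test function on each cluster.
\item For moving bodies, we repeat this each time a common odometer has advanced by $\ep$, and interpolate linearly. The time derivative is then the speed of the odometer times the difference of two small fields.
\end{itemize}
Thus nothing is differentiated with respect to the positions, and the merging and splitting of clusters never has to be examined. Apart from calculus, the proof uses only Gronwall's lemma and the Sobolev and Rellich theorems. It admits polynomially many bodies of general shape in any domain. For balls of bounded density it requires only $N\ep^{d/5}\to0$.

Several ingredients are borrowed. Test functions that are constant near the bodies, and the bound on the body velocity through the dissipation, come from \cite{FRZ}. Clusters and the exponent $d/5$ appear in \cite{BFRZ}. A stream function normalized at the body is cut off in \cite{HI1}, \cite{HI2}, and our potential is the one from the usual proof of the Poincar\'e lemma. The compactness step follows Hopf \cite{Ho} and Lions \cite{Li}. We have not seen the interpolation step used for this problem.

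Our statement differs from the printed one in \cite{FRZ} at two places. We list a hypothesis on the initial energy that is used there tacitly. Also, in a domain of infinite measure our strong convergence is local, as is the compactness argument of \cite{FRZ}. An example shows that the printed statement fails without either adjustment.

Section \ref{m} contains the setting and the theorem. The proof occupies Sections \ref{u}--\ref{c}, which deal in turn with the uniform bounds, the test functions and the limit. Section \ref{e} gives the example and is not needed for the proof.

\section{Problem formulation, main result}\label{m}

Let $\Omega\subset\R^d$, $d=2,3$, be a domain and let $0<T<\infty$. The fluid has unit density and obeys
\begin{equation}\label{NS}
\Div\bu=0,\qquad \partial_t\bu+\Div(\bu\otimes\bu)+\Grad\Pi=\Div\mathbb{S}(\Ds\bu)+\vc{g},
\end{equation}
where $\Ds\bu=\frac12(\Grad\bu+\Grad^t\bu)$ and $\mathbb{S}(\Ds\bu)=\mu\Ds\bu$, $\mu>0$. The bodies are compact connected sets $\mathcal{S}^i$, $i=1,\dots,N$, of positive measure. We place the barycentre of each reference set $\mathcal{S}^i$ at the origin. The body then occupies
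\[
\mathcal{S}^i(t)=\bh_i(t)+\mathbb{O}_i(t)\mathcal{S}^i,\qquad \mathbb{O}_i(t)\in SO(d),
\]
and $\bh_i(t)$ is its barycentre.

Functions on $\Omega$ are extended by zero. Space integrals are over $\R^d$ unless indicated, and $\|\cdot\|_p$ is the norm of $L^p(\R^d)$. We set
\[
V=\{\bv\in W^{1,2}_0(\Omega;\R^d)\mid\Div\bv=0\},\qquad
\mathcal{V}=V\cap C_c^\infty(\Omega;\R^d),
\]
and equip $V$ with the $W^{1,2}$ norm.

\subsection{Weak formulation}\label{ws}

We use the weak solutions of \cite{FRZ}; for their existence theory see \cite{SST}, \cite{F}. They have the following properties.
\begin{itemize}
\item \textbf{Regularity.} The functions $\bh_i$, $\mathbb{O}_i$ are Lipschitz on $[0,T]$, and $\bu\in L^\infty(0,T;L^2)\cap L^2(0,T;V)$.

\item \textbf{Compatibility.} The density $\rho(t,\cdot)$ equals a constant $\rho_{\mathcal{S}^i}$ on $\mathcal{S}^i(t)$ and equals $1$ off the bodies. For a.a. $t$,
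\begin{equation}\label{rigid}
\bu(t,x)=\bh_i'(t)+\mathbb{O}_i'(t)\mathbb{O}_i^{-1}(t)(x-\bh_i(t))\quad\mbox{for a.a. }x\in\mathcal{S}^i(t).
\end{equation}

\item \textbf{Mass conservation.} The equation $\partial_t\rho+\Div(\rho\bu)=0$ holds weakly, with $\rho(0,\cdot)=\rho_0$. We shall not use it.

\item \textbf{Momentum balance.} We have
\begin{equation}\label{mom}
\int_0^T\!\!\int\Big[\rho\bu\cdot\partial_t\bPhi+\big(\rho\bu\otimes\bu-\mathbb{S}(\Ds\bu)\big):\Ds\bPhi+\rho\vc{g}\cdot\bPhi\Big]\dx\dt=-\int\rho_0\bu_0\cdot\bPhi(0,\cdot)\dx
\end{equation}
for all solenoidal $\bPhi\in C^1_c([0,T)\times\Omega;\R^d)$ such that, for each $t$ and $i$, $\Ds\bPhi(t,\cdot)$ vanishes in a neighbourhood of $\mathcal{S}^i(t)$.

\item \textbf{Energy inequality.} For a.a. $\tau\in(0,T)$,
\begin{equation}\label{en}
\frac12\int\rho|\bu|^2(\tau,\cdot)\dx+\mu\int_0^\tau\!\!\int|\Ds\bu|^2\dx\dt\leq\frac12\int\rho_0|\bu_0|^2\dx+\int_0^\tau\!\!\int\rho\vc{g}\cdot\bu\dx\dt.
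\end{equation}
\end{itemize}
In \cite{FRZ} the energy inequalities are printed without the factors $\frac12$. Our proof applies unchanged to that version.

\subsection{Main result}

\begin{Theorem}[\bf Asymptotic limit]\label{T}
Let $\Omega\subset\R^d$, $d=2,3$, be any domain and let $\vc{g}\in L^2(\R^d;\R^d)$. For $\ep\to0$, consider $N=N(\ep)\geq1$ bodies with
\begin{equation}\label{H1}
{\rm diam}[\mathcal{S}^i_\ep]\leq\ep,\qquad|\mathcal{S}^i_\ep|\geq\lambda\ep^\beta,\qquad0<\rho^\ep_{\mathcal{S}^i}\leq\overline{\rho},
\end{equation}
where $\lambda,\overline\rho>0$ and $\beta\geq d$ are fixed. Assume that
\begin{equation}\label{H2}
N^5\ep^d\to0\qquad\mbox{and, if }d=3,\qquad N^{17}\ep^{15-\beta}\to0.
\end{equation}
Let $[\rho^\ep,\bu^\ep,(\bh_i^\ep),(\mathbb{O}_i^\ep)]$ be weak solutions whose initial data satisfy
\begin{gather}
\rho_0^\ep\bu_0^\ep\to\bu_0\ \mbox{in }L^2(\R^d;\R^d),\qquad\bu_0\in L^2(\Omega;\R^d),\quad\Div\bu_0=0,\label{H3}\\
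\limsup_{\ep\to0}\int\rho_0^\ep|\bu_0^\ep|^2\dx\leq\int|\bu_0|^2\dx.\label{H4}
\end{gather}

Then, along a subsequence,
\begin{equation}\label{conv}
\bu^\ep\to\bu\quad\mbox{weakly in }L^2(0,T;W^{1,2}_0(\Omega;\R^d))\mbox{ and strongly in }L^2((0,T)\times E;\R^d)
\end{equation}
for every $E\subset\Omega$ of finite measure, in particular for $E=\Omega$ if $\Omega$ is bounded. The limit is a weak solution of \eqref{NS} with initial datum $\bu_0$ and satisfies the energy inequality. That is, $\bu\in L^\infty(0,T;L^2)\cap L^2(0,T;V)$, and \eqref{mom}, \eqref{en} hold with $\rho=\rho_0=1$ and no bodies.
\end{Theorem}

\begin{Remark}
In \cite[Theorem 2.1]{FRZ}, where $\ep$ is identified with the largest diameter, one has $N\sim\alpha|\log\ep|$ with $0<\alpha<5/7$, and $\beta<15-21\alpha$ if $d=3$. Condition \eqref{H2} covers this for every $\alpha>0$, with any $\beta<15$ if $d=3$ and any finite $\beta$ if $d=2$. For $\beta=d$ it reduces to $N^5\ep^d\to0$.
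\end{Remark}

\begin{Remark}
Hypothesis \eqref{H4} is not listed in \cite{FRZ}, but it is needed there for the uniform bounds and the limit energy inequality. Convergence of the initial energy is assumed explicitly in \cite{FRZ2}. It follows from \eqref{H3} if the densities stay away from zero, and it also holds if $\bu_0^\ep\to\bu_0$ in $L^2$. For \eqref{H4} and for the case $|\Omega|=\infty$, see also Section \ref{e}.
\end{Remark}

\section{Uniform bounds}\label{u}

We take $\ep$ small and write $a\aleq b$ if $a\leq cb$ with $c$ independent of $\ep$ and $t$. Put $q=6$ if $d=3$, and $q=4+2\beta$ if $d=2$. Then $\|\bv\|_4+\|\bv\|_q\aleq\|\bv\|_V$ by Sobolev's inequality. All errors will be measured by
\begin{equation}\label{delta}
\delta_\ep=(N^5\ep^d)^{1/2}+N^{3-1/q}\,\ep^{\,d-(d+\beta)/q}.
\end{equation}
The second term equals $(N^{17}\ep^{15-\beta})^{1/6}$ if $d=3$. If $d=2$, it is at most $N^3\ep^{3/2}\aleq\ep^{3/10}$. Hence \eqref{H2} gives $\delta_\ep\to0$, and also $N\ep\to0$.

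\subsection{Energy bounds}

The density is bounded, and it equals $1$ outside a set $\mathcal{S}_\ep(t)=\bigcup_i\mathcal{S}^i_\ep(t)$ of measure $\aleq N\ep^d\leq\delta_\ep^2$. Consequently,
\begin{equation}\label{rho}
\|\rho^\ep(t)-1\|_2\aleq\delta_\ep,\qquad
\int_{\mathcal{S}_\ep(t)}|\bu^\ep|^2\dx\leq|\mathcal{S}_\ep(t)|^{1/2}\|\bu^\ep\|_4^2\aleq\delta_\ep\|\bu^\ep\|_V^2.
\end{equation}
We insert $2\rho^\ep\vc{g}\cdot\bu^\ep\leq\rho^\ep|\vc{g}|^2+\rho^\ep|\bu^\ep|^2$ in \eqref{en}. By \eqref{H4} and Gronwall's lemma, $\sqrt{\rho^\ep}\bu^\ep$ is bounded in $L^\infty(0,T;L^2)$ and $\Ds\bu^\ep$ is bounded in $L^2(0,T;L^2)$. Since $\|\Grad\bv\|_2^2=2\|\Ds\bv\|_2^2$ on $V$, \eqref{rho} yields
\[
\|\bu^\ep\|_V^2\aleq\|\Ds\bu^\ep\|_2^2+\|\sqrt{\rho^\ep}\bu^\ep\|_2^2+\delta_\ep\|\bu^\ep\|_V^2.
\]
The last term can be absorbed, so
\begin{equation}\label{ub}
\int_0^T\|\bu^\ep\|_V^2\dt\aleq1.
\end{equation}

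\subsection{Bounds on the rigid velocity}

As $\bh_i^\ep(t)$ is the barycentre, every point of $\mathcal{S}^i_\ep(t)$ lies within distance $\ep$ of it. For the same reason, \eqref{rigid} shows that $(\bh_i^\ep)'$ is the mean of $\bu^\ep$ over the body. By H\"older's inequality and \eqref{H1},
\begin{equation}\label{speed}
|(\bh_i^\ep)'(t)|\leq|\mathcal{S}^i_\ep|^{-1/q}\|\bu^\ep(t)\|_q\aleq\ep^{-\beta/q}\|\bu^\ep(t)\|_V\quad\mbox{for a.a. }t\mbox{ and all }i.
\end{equation}

\section{Correction of test functions}\label{r}

Fix $\bphi\in\mathcal{V}$. From now on the constants may depend on $\bphi$.

\subsection{Bodies at rest}

\begin{Lemma}\label{L1}
For any points $y_1,\dots,y_N\in\R^d$ there is a solenoidal $\bw\in C_c^\infty(\R^d;\R^d)$ such that $\bphi-\bw$ is constant on each ball $B_{3\ep}(y_i)$ and
\begin{equation}\label{wb}
|\bw|\aleq N^2\ep,\qquad|\Grad\bw|\aleq N^2,\qquad|{\rm supp}[\bw]|\aleq N\ep^d,
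\end{equation}
uniformly with respect to the points. Moreover, $\bw(x)=0$ if ${\rm dist}(x,{\rm supp}[\bphi])>12N\ep$.
\end{Lemma}

\begin{proof}
Let $U=\bigcup_iB_{6\ep}(y_i)$. Mollifying the indicator function of $\bigcup_iB_{4\ep}(y_i)$ at scale $\ep$, we get $\chi\in C_c^\infty(U)$ with $\chi=1$ on every $B_{3\ep}(y_i)$ and $|\Grad^j\chi|\aleq\ep^{-j}$ for $j=0,1,2$.

Two points of the same component of $U$ are joined by a chain of at most $N$ balls. Each component therefore has diameter at most $12N\ep$. Choose a point $a$ in the component and define there
\[
\mathbb{A}(x)=\int_0^1\theta^{d-2}\big[\bv(\theta y)\otimes y-y\otimes\bv(\theta y)\big]\,\D\theta,\qquad y=x-a,\quad\bv(y)=\bphi(a+y)-\bphi(a).
\]
This matrix is skew-symmetric. Since $\bv$ is solenoidal, the row-wise divergence of the integrand is
\[
\theta^{d-2}\big[(d-1)\bv(\theta y)+\theta\,(y\cdot\nabla\bv)(\theta y)\big]=\frac{\D}{\D\theta}\big[\theta^{d-1}\bv(\theta y)\big].
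\]
Thus $\Div\mathbb{A}=\bphi-\bphi(a)$. Having done this on every component, we set
\begin{equation}\label{w}
\bw=\Div(\chi\mathbb{A})=\chi\,\big(\bphi-\bphi(a)\big)+\mathbb{A}\Grad\chi\ \mbox{ in }U,\qquad\bw=0\ \mbox{ outside }U.
\end{equation}

Skew-symmetry gives $\Div\bw=0$, and $\bphi-\bw=\bphi(a)$ on each ball $B_{3\ep}(y_i)$ of the component. As $|y|\leq12N\ep$ and $\bphi$ is Lipschitz, we have
\[
|\bphi-\bphi(a)|+|\Grad\mathbb{A}|\aleq N\ep,\qquad|\mathbb{A}|\aleq(N\ep)^2,
\]
and \eqref{wb} follows from \eqref{w}. Finally, if $x\in U$ is farther than $12N\ep$ from ${\rm supp}[\bphi]$, then $\bphi$ vanishes on the segment $[a,x]$, so $\bw(x)=0$.
\end{proof}

\subsection{Moving bodies}

\begin{Proposition}\label{P}
For small $\ep$ there is a Lipschitz map $\bw^\ep$ from $[0,T]$ into a finite-dimensional subspace of $\mathcal{V}$ such that
\begin{equation}\label{we}
\|\bw^\ep(t)\|_V\aleq\delta_\ep\ \mbox{ for all }t,\qquad\|\partial_t\bw^\ep(t)\|_{q'}\aleq\delta_\ep\|\bu^\ep(t)\|_V\ \mbox{ for a.a. }t,
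\end{equation}
where $1/q+1/q'=1$. Moreover, \eqref{mom} holds for $\bPhi=\psi(t)(\bphi-\bw^\ep)$ with any $\psi\in C_c^1[0,T)$.
\end{Proposition}

\begin{proof}
We drop the superscript on $\bh_i^\ep$ and introduce the odometer
\[
s(t)=\frac1\ep\int_0^t\max_i|\bh_i'(\tau)|\,\D\tau,\qquad\mbox{so that}\qquad|\bh_i(t)-\bh_i(\tau)|\leq\ep|s(t)-s(\tau)|.
\]
For each integer $0\leq k\leq s(T)+1$ choose $t_k\in[0,T]$ with $s(t_k)=\min\{k,s(T)\}$. Let $\bw_k$ be the field of Lemma \ref{L1} for the points $\bh_1(t_k),\dots,\bh_N(t_k)$. Since $N\ep\to0$, all $\bw_k$ belong to $\mathcal{V}$ for small $\ep$. Define
\begin{equation}\label{interp}
\bw^\ep(t)=\big(k+1-s(t)\big)\bw_k+\big(s(t)-k\big)\bw_{k+1}\qquad\mbox{when }k\leq s(t)<k+1.
\end{equation}
This is a continuous piecewise affine function of $s(t)$, hence Lipschitz in $t$. By \eqref{wb} and \eqref{speed},
\begin{align*}
\|\bw^\ep(t)\|_V&\leq\max_k\|\bw_k\|_V\aleq N^2(N\ep^d)^{1/2},\\
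\|\partial_t\bw^\ep(t)\|_{q'}&\leq2s'(t)\max_k\|\bw_k\|_{q'}\aleq\ep^{-1-\beta/q}\,\|\bu^\ep(t)\|_V\;N^2\ep\,(N\ep^d)^{1-1/q}.
\end{align*}
In view of \eqref{delta}, this is \eqref{we}.

In \eqref{interp}, both $s(t_k)$ and $s(t_{k+1})$ are within $1$ of $s(t)$. Hence $\bh_i(t_k)$ and $\bh_i(t_{k+1})$ are within $\ep$ of $\bh_i(t)$. It follows that $\bphi-\bw_k$ and $\bphi-\bw_{k+1}$, and therefore $\bphi-\bw^\ep(t)$, are constant on $B_{2\ep}(\bh_i(t))$.

Only the $C^1$ regularity in time is missing. Extend $\bw^\ep$ by its end values and mollify it in $t$, on a scale over which each $\bh_i$ moves less than $\ep/2$. The mollified $\bphi-\bw^\ep$ is still constant on $B_{3\ep/2}(\bh_i(t))\supset\mathcal{S}^i_\ep(t)$, so its product with $\psi$ is admissible in \eqref{mom}. The mollifications converge in $W^{1,2}(0,T;{\rm span}\{\bw_k\})$, which allows us to pass to the limit in \eqref{mom} at fixed $\ep$.
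\end{proof}

\section{Convergence: Proof of Theorem \ref{T}}\label{c}

By \eqref{ub}, we may pass to a sequence $\ep\to0$ along which $\bu^\ep\to\bu$ weakly in $L^2(0,T;V)$.

\subsection{Error estimates}

For $\bphi\in\mathcal{V}$, put $\bphi^\ep=\bphi-\bw^\ep$. Proposition \ref{P} says that
\begin{equation}\label{ode}
\int_0^T\big(F_\ep\psi'+G_\ep\psi\big)\dt=-\psi(0)\int\rho_0^\ep\bu_0^\ep\cdot\bphi^\ep(0)\dx\qquad\mbox{for all }\psi\in C^1_c[0,T),
\end{equation}
where
\[
F_\ep=\int\rho^\ep\bu^\ep\cdot\bphi^\ep\dx,\qquad
G_\ep=\int\Big[\big(\rho^\ep\bu^\ep\otimes\bu^\ep-\mathbb{S}(\Ds\bu^\ep)\big):\Ds\bphi^\ep+\rho^\ep\vc{g}\cdot\bphi^\ep-\rho^\ep\bu^\ep\cdot\partial_t\bw^\ep\Big]\dx.
\]
We compare these with the corresponding expressions for the fluid alone,
\[
F[\bv]=\int\bv\cdot\bphi\dx,\qquad G[\bv]=\int\Big[\big(\bv\otimes\bv-\mathbb{S}(\Ds\bv)\big):\Ds\bphi+\vc{g}\cdot\bphi\Big]\dx.
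\]
Each term of the differences contains one of the factors $\rho^\ep-1$, $\bw^\ep$, $\Ds\bw^\ep$, $\partial_t\bw^\ep$. The first three are $\aleq\delta_\ep$ in $L^2$, and the last is paired with $\bu^\ep\in L^q$. By \eqref{rho}, \eqref{we} and H\"older's inequality,
\begin{align*}
|F_\ep-F[\bu^\ep]|&\aleq\delta_\ep\|\bu^\ep\|_2,\\
|G_\ep-G[\bu^\ep]|&\aleq\delta_\ep\Big(\|\bu^\ep\|_4^2+\|\Grad\bu^\ep\|_2+\|\vc{g}\|_2+\|\bu^\ep\|_q\|\bu^\ep\|_V\Big)\aleq\delta_\ep\big(1+\|\bu^\ep\|_V^2\big).
\end{align*}
Together with \eqref{ub}, this gives
\begin{equation}\label{err}
F_\ep-F[\bu^\ep]\to0\ \mbox{ in }L^2(0,T),\qquad G_\ep-G[\bu^\ep]\to0\ \mbox{ in }L^1(0,T).
\end{equation}

\subsection{Strong convergence}

By \eqref{ub} and \eqref{err}, $F_\ep$ and $G_\ep$ are bounded in $L^1(0,T)$, and $F_\ep'=G_\ep$ by \eqref{ode}. Hence $F_\ep$ is bounded in $W^{1,1}(0,T)$ and so precompact in $L^2(0,T)$. Its weak limit is $F[\bu]$. Using \eqref{err} once more, we obtain
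\begin{equation}\label{modes}
\int(\bu^\ep-\bu)\cdot\bphi\dx\to0\quad\mbox{in }L^2(0,T)\quad\mbox{for every }\bphi\in\mathcal{V}.
\end{equation}
The following form of Friedrichs' inequality needs no regularity of $\Omega$.

\begin{Lemma}\label{L2}
If $|E|<\infty$ and $\eta>0$, there are $\bphi_1,\dots,\bphi_n\in\mathcal{V}$ such that
\[
\|\bv\|_{L^2(E)}^2\leq\eta\|\bv\|_V^2+n\sum_{j=1}^n\Big|\int\bv\cdot\bphi_j\dx\Big|^2\qquad\mbox{for all }\bv\in V.
\]
\end{Lemma}

\begin{proof}
Let $(\bphi_j)_{j\geq1}$ be dense in $\mathcal{V}$ for the $L^2$ norm. Suppose that for every $n$ the inequality fails for some $\bv_n$, normalized by $\|\bv_n\|_{L^2(E)}=1$. A subsequence then converges weakly in $V$ to a field $\bv$ that is $L^2$-orthogonal to $\mathcal{V}$. By Rellich's theorem on balls and the bound $\|\bv_n\|_{L^2(E\setminus B_R)}\leq|E\setminus B_R|^{1/4}\|\bv_n\|_4$, we have $\|\bv\|_{L^2(E)}=1$.

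For $\bzeta\in C_c^\infty(\Omega;\R^d)$, the field $\Delta_x\bzeta-\Grad\Div\bzeta$ belongs to $\mathcal{V}$. Since $\Div\bv=0$, orthogonality gives $\int\Grad\bv:\Grad\bzeta\dx=0$. As $\bv\in W^{1,2}_0(\Omega;\R^d)$, this forces $\bv=0$, a contradiction.
\end{proof}

We apply the lemma to $\bu^\ep(t)-\bu(t)$ and integrate in time. By \eqref{ub} and \eqref{modes},
\[
\limsup_{\ep\to0}\|\bu^\ep-\bu\|^2_{L^2((0,T)\times E)}\aleq\eta\qquad\mbox{for every }\eta>0.
\]
This proves \eqref{conv}.

\subsection{Limit in the momentum equation and in the energy inequality}

By \eqref{conv} with $E={\rm supp}[\bphi]$, we have $G[\bu^\ep]\to G[\bu]$ weakly in $L^1(0,T)$. In view of \eqref{H3}, \eqref{we} and \eqref{err}, the identity \eqref{ode} becomes in the limit
\[
\int_0^T\big(F[\bu]\psi'+G[\bu]\psi\big)\dt=-\psi(0)\int\bu_0\cdot\bphi\dx.
\]
This is \eqref{mom} with $\rho=\rho_0=1$ and $\bPhi=\psi\bphi$. Any solenoidal $\bPhi\in C^1_c([0,T)\times\Omega;\R^d)$ is a $C^1$ limit of finite sums of such products with supports in a fixed compact set: mollify in $x$, interpolate $\partial_t\bPhi$ linearly in $t$, and integrate from $T$. Hence $\bu$ is a weak solution of \eqref{NS}.

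Finally, \eqref{rho} and \eqref{ub} show that $(\sqrt{\rho^\ep}-1)\bu^\ep$ and $(\rho^\ep-1)\bu^\ep$ tend to zero in $L^2((0,T)\times\Omega)$. Thus the force term in \eqref{en} converges and, by \eqref{conv}, $\sqrt{\rho^\ep}\bu^\ep\to\bu$ a.e. along a further subsequence. For a.a. $\tau$ we use Fatou's lemma for the kinetic energy, weak lower semicontinuity for the dissipation, and \eqref{H4} for the initial energy. This gives the energy inequality for $\bu$, and with it $\bu\in L^\infty(0,T;L^2)$. Theorem \ref{T} is proved.\qed

\section{Concluding remarks}\label{e}

\subsection{Domains of infinite measure}

Suppose that the limit $\bu$ satisfies the energy \emph{equality}. Then the last step of the proof gives $\|\sqrt{\rho^\ep}\bu^\ep(\tau)\|_2\to\|\bu(\tau)\|_2$ for a.a. $\tau$. By bounded convergence, the norms in $L^2((0,T)\times\Omega)$ converge, so \eqref{conv} holds with $E=\Omega$ even if $|\Omega|=\infty$. Without the equality, we do not know whether this is true in particular domains such as $\R^3$. In general domains it is false, as we now show.

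\subsection{An example}

The example also shows that \eqref{H4} cannot be omitted. It rests on Heywood's observation \cite{He} that compactly supported test functions do not determine the flux into an outlet.

Let $d=3$ and $\vc{g}=0$, and use cylindrical coordinates $(r,\vartheta,z)$. Set
\[
W=\{z=\sqrt r,\ r\geq1\},\qquad\Omega=\{z>0\}\setminus\bigcup_{k\geq0}2^kW.
\]
Take a smooth $H$ with $H=0$ on $(-\infty,\frac14]$ and $H=1$ on $[\frac12,\infty)$. Take $Z\in C_c^\infty(\frac12,2)$ with $Z=1$ near $1$. Define in $\Omega$
\[
\bxi=\Grad\big[H(r)Z(z^2/r)\big]\times\Grad\vartheta,\qquad
P=\begin{cases}H(r/8)&\mbox{if }r<z^2<2r,\\0&\mbox{otherwise}.\end{cases}
\]
The field $\bxi$ is smooth and solenoidal, and it vanishes near $\{z=0\}$ and near $2^kW$ for all $k\in\mathbb{Z}$. On its support, $r\geq\frac14$, $z\leq\sqrt{2r}$ and $|\bxi|+|\Grad\bxi|\aleq r^{-3/2}$. Hence $\bxi\in V$. The function $P$ is smooth in $\Omega$, with $\Grad P\in L^2(\Omega)$. The radial component of $\bxi$ is $-r^{-1}\partial_z[HZ]$, so $\int_\Omega\Grad P\cdot\bxi\dx=2\pi$. The dilations $\bxi_k=2^{-3k/2}\bxi(2^{-k}x)$ and $P_k=2^{-k/2}P(2^{-k}x)$ satisfy
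\[
\int_\Omega\Grad P_k\cdot\bxi_k\dx=2\pi,\qquad\|\Grad P_k\|_2=\|\Grad P\|_2,\qquad\|\Grad\bxi_k\|_2\aleq2^{-k},\qquad\bxi_k\to0\mbox{ weakly in }L^2.
\]

For $\ep=2^{-k}$, $k\geq2$, let the bodies be disjoint balls of diameter $\ep$ resting on the plane $z=0$, for instance about $\alpha|\log\ep|$ of them. Let $V_k$ be the space $V$ for $\Omega$ with the balls removed; then $\bxi_k\in V_k$. Given $m\geq1$, Hopf's Galerkin construction \cite{Ho}, carried out with a basis of $V_k$, gives $\bu^\ep\in L^\infty(0,T;L^2)\cap L^2(0,T;V_k)$ with the following properties. It satisfies \eqref{en} and \eqref{mom} with $\rho=1$ and initial datum $m\Grad P_k$, the latter for test functions with values in $V_k$. Testing with $\bxi_k$ and using $\int_0^T\|\bu^\ep\|_V^2\dt\aleq m^2$, we get
\begin{equation}\label{ex}
\int\bu^\ep(\tau)\cdot\bxi_k\dx=2\pi m+O(m^22^{-k})\qquad\mbox{uniformly for a.a. }\tau\in(0,T).
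\end{equation}

A test function admissible in Section \ref{ws} is rigid near each ball and zero near its point of contact. It therefore vanishes near the ball and takes values in $V_k$. It is also orthogonal to $\Grad P_k$. Consequently $\bu^\ep$, with the balls at rest, is a weak solution in the sense of Section \ref{ws} for any densities and any initial velocity such that $\rho_0^\ep\bu_0^\ep$ is orthogonal to the admissible test functions and $\int\rho_0^\ep|\bu_0^\ep|^2\dx=m^2\|\Grad P\|_2^2$. We make two choices.

\begin{itemize}
\item Let $m=1$ and let all densities be $1$. Let $\bu_0^\ep=\bu_0$ be the orthogonal projection of $\Grad P$ onto the $L^2$-closure of $V$, rescaled to have norm $\|\Grad P\|_2$. The projection is nonzero because $\int_\Omega\Grad P\cdot\bxi\dx\neq0$. All hypotheses of Theorem \ref{T} hold. Yet by \eqref{ex}, and since $\bxi_k\to0$ weakly, no subsequence of $\bu^\ep$ converges strongly in $L^2((0,T)\times\Omega)$.

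\item Let $m=k$ and let all densities be $k^{-4}$. Let $\bu_0^\ep$ be a rotation of one ball about its vertical axis with the required energy, and zero elsewhere. Then $\|\rho_0^\ep\bu_0^\ep\|_2=k^{-1}\|\Grad P\|_2$, so all hypotheses except \eqref{H4} hold with $\bu_0=0$. Yet by \eqref{ex} the norm of $\bu^\ep$ in $L^2((0,T)\times\Omega)$ tends to infinity, so no subsequence converges even weakly.
\end{itemize}

\end{document}
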